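\documentclass[aps,pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Majorana zero modes in pair-density-wave superfluids at arbitrary pairing strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pair-density-wave (PDW) superfluids of spin-orbit (SO) coupled atoms can bind Majorana zero modes (MZMs) at half-vortices even when their Chern number vanishes. The existing criterion expresses this through winding numbers on the Fermi surfaces and is derived for weak pairing. Here we prove a criterion for gapped two-dimensional (2D) lattice Bogoliubov-de Gennes Hamiltonians that holds for any pairing strength, any number of PDW components, and commensurate or incommensurate wave vectors. A vortex with windings $n_i$ binds $\sum_i\nu_in_i$ MZMs modulo two. The indices $\nu_i$ solve a mod-2 analog of the Diophantine equation of the quantum Hall effect, so each of them is fixed by two Pfaffians of a vortex-free state. For the Dirac metal of an optical Raman lattice, we show that the index can be read from the spin polarization on two lines in momentum space. At zero chemical potential we determine the index of its two-component PDW exactly. It is a difference of two gap labels of the Hofstadter butterfly, and a single half-vortex can bind arbitrarily many MZMs. Explicit gapped examples show that the Fermi-surface criterion fails in both directions at finite pairing. The solution extends to chiral Majorana modes in three dimensions.
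\end{abstract}

\maketitle

\section{Introduction}

\subsection{Why go beyond weak pairing?}

A vortex in a 2D superfluid with odd Chern number binds a MZM~\cite{ReadGreen,Kitaev2006}. SO coupled atoms offer a second route to such modes, reviewed by Zhang and Liu~\cite{ZhangLiu}, in which the Chern number may be zero.

{\it Half-vortices.}--A PDW has several pairing components,
\begin{equation}
\Delta(\bm r)=\sum_{i=1}^N\Delta_ie^{i\theta_i(\bm r)},\qquad \theta_i(\bm r)=\bm Q_i\cdot\bm r+\theta_i^0 .
\end{equation}
Each phase can wind separately around a defect, by $2\pi n_i$. For two components the elementary defect $(n_+,n_-)=(1,0)$ is a half-vortex~\cite{Agterberg}.

{\it The Fermi-surface rule.}--Chan {\it et al.}~\cite{Chan2017} found that the number of MZMs at such a defect is
\begin{equation}\label{FS}
\nu_3=\sum_in_iw_i \pmod 2,
\end{equation}
where $w_i$ is the phase winding of the $i$-th component, projected on the Fermi surface that it gaps. This is the central theorem of Ref.~\cite{ZhangLiu} on trivial superfluids. Its derivation confines each component to the neighborhood of its own Fermi surface and then sends the pairing to zero, assuming that the gap stays open. This assumption is restrictive. A Dirac metal has few states near the Fermi energy, and its PDW appears only at finite attraction~\cite{Chan2017}. Each component then also couples distant parts of the spectrum. Moreover, a commensurate PDW has its relative phase locked by the lattice, which ties half-vortices to domain walls. The incommensurate PDW avoids this, but has no Brillouin zone.

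\subsection{Brief history of Majorana criteria for defects}

Teo and Kane~\cite{TeoKane} expressed the number of MZMs at a slowly varying point defect as a Chern-Simons integral over the Brillouin zone and the angle around the defect. Equation~\eqref{FS} is its weak-pairing value. For two-band models it is related to a Hopf invariant~\cite{Yan}, and for vortex lines in Weyl metals it is replaced by a second Chern number~\cite{ChanLiu}. Dislocations of the underlying lattice are governed by weak indices~\cite{Ran,Asahi}. Rigorous bulk-defect correspondences for lattice models have been formulated in K-theory~\cite{Polo}.

For interacting systems, symmetry constraints on MZMs in crystals were derived in Ref.~\cite{Manjunath}. The field-theoretic classification of quasicrystalline phases by Else {\it et al.}~\cite{Else} contains one 1D invariant for each phase angle, and thus anticipates labels like our $\nu_i$. Butterfly patterns are known for the end modes of modulated superconducting wires~\cite{Tezuka,Caiger}. The spectra of defects in particular PDW models were studied in Refs.~\cite{Santos,Rosales}. Most recently, Sun and Yao~\cite{SunYao} showed that half-vortices can be energetically favored in a honeycomb PDW, and found their MZMs by numerical diagonalization.

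To our knowledge, no closed formula for the vortex index of a general PDW at finite pairing has been given. We prove one in Sec.~II, directly for the real-space Hamiltonian. In Sec.~III we turn it into a measurement and evaluate it exactly for the Dirac and Weyl metals of Ref.~\cite{ZhangLiu}.

\section{Majorana modes at vortices: a generic theory}

We first specify the class of Hamiltonians, and then state the theorem and prove it.

\subsection{Model}

Consider the lattice $\mathbb Z^2$, with sites $\bm r=(x,y)$ and finitely many fermion modes per site. In a Majorana basis the Bogoliubov-de Gennes (BdG) Hamiltonian is $H=iA$, with $A$ real and antisymmetric. Complex conjugation reverses every energy, and $\ker H$ has a basis of real vectors, which are the MZMs. A texture $\theta(\bm r)=(\theta_1,\dots,\theta_N)$ defines
\begin{equation}\label{model}
H[\theta]=\sum_{\bm r}T_{\bm r}\,h(\theta(\bm r))\,T_{\bm r}^{-1}.
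\end{equation}
Here $T_{\bm r}$ is a translation. The matrix $h(\theta)$ is Hermitian and imaginary, is supported on a fixed finite set of sites, and is Lipschitz and $2\pi$-periodic in each $\theta_i$. Nothing else is assumed, so SO coupling, sublattices, higher pairing harmonics and induced density waves are all included. We call $h$ gauge covariant if multiplying all annihilation operators by $e^{i\alpha/2}$ is equivalent to shifting every $\theta_i$ by $\alpha$.

{\it Gapped phases.}--A uniform state has $\theta_i=\bm Q_i\cdot\bm r+\theta_i^0$. Write $Q=(\bm Q_1,\dots,\bm Q_N)\in\mathbb R^{2N}$, and let $g(Q)$ be the distance from zero to the spectrum, minimized over the offsets $\theta^0$. Lemma 1 below shows that $g$ is continuous. A gapped phase $\Omega$ is a connected component of the open set $\{Q:g(Q)>0\}$.

{\it Vortices.}--Let $\varphi(\bm r)$ be the polar angle about $(\frac12,\frac12)$. A vortex with windings $n\in\mathbb Z^N$ is an operator $H=H[\theta]+W$ with
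\begin{equation}\label{vortex}
\theta_i(\bm r)=\bm Q_i\cdot\bm r+\theta_i^0+n_i\varphi(\bm r)+f_i(\bm r).
\end{equation}
The $f_i$ are any real functions whose nearest-neighbor differences vanish at infinity. The term $W$ is any bounded BdG operator of finite range whose norm, on vectors supported outside some disk, is less than $g(Q)$. The core is therefore arbitrary, and disorder weaker than the gap is allowed everywhere.

{\it Majorana numbers.}--Suppose $Q\in\Omega$ and $Q_{i,y}=2\pi p_i/q$, with integers $p_i$ and $q\ge1$ not necessarily in lowest terms. The uniform state can then be wrapped on a cylinder of circumference $q$, with periodic (P) or antiperiodic (A) boundary conditions. These two operators are the Bloch components of the planar one at $K_y=0$ and $K_y=\pi$, where $K_y$ is the phase per period, so they inherit its gap. Cut the cylinder and keep the half $x\ge1$. Let $M_{\rm P}$ and $M_{\rm A}$ be the numbers of zero modes of this half, modulo two.

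If the state is also periodic in $x$, Kitaev's theorem for Majorana chains~\cite{Kitaev2001} expresses these numbers through the Bloch matrices $A(K_x,K_y)$ of one unit cell:
\begin{equation}\label{Kitaev}
(-1)^{M_{\rm P}}=\sgn[\Pf A(0,0)\Pf A(\pi,0)],\qquad
(-1)^{M_{\rm A}}=\sgn[\Pf A(0,\pi)\Pf A(\pi,\pi)].
\end{equation}
The product of all four signs is $(-1)^{{\rm Ch}_1}$, with ${\rm Ch}_1$ the Chern number~\cite{Kitaev2006,Ghosh}.

\subsection{Diophantine equation: a generic theorem}

{\bf Theorem 1.} {\it For each gapped phase $\Omega$ there are constants $\nu_1,\dots,\nu_N,s,C\in\{0,1\}$ with the following properties.}

(a) {\it Every vortex with $Q\in\Omega$ has finitely many zero modes. They are exponentially localized, and}
\begin{equation}\label{index}
\dim\ker H\equiv\sum_i\nu_in_i\pmod2 .
\end{equation}

(b) {\it For every $Q\in\Omega$ with $Q_{i,y}=2\pi p_i/q$,}
\begin{equation}\label{Dioph}
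M_{\rm A}\equiv sq+\sum_i\nu_ip_i,\qquad M_{\rm P}\equiv M_{\rm A}+C\pmod2 .
\end{equation}
{\it In particular, $C$ is the parity of the Chern number at every commensurate point of $\Omega$.}

(c) {\it If $h$ is gauge covariant, then $\sum_i\nu_i\equiv C\pmod 2$.}

\medskip
Equation~\eqref{Dioph} is a mod-2 counterpart of the Diophantine equation of Thouless {\it et al.}~\cite{TKNN}, with the vortex index in place of the Hall conductance. Since $\Omega$ is open, it contains commensurate points with $q$ even and $p_i\equiv n_i\pmod2$. At any such point, Eqs.~\eqref{Kitaev}--\eqref{Dioph} give
\begin{equation}\label{twoPf}
(-1)^{\dim\ker H}=\sgn[\Pf A(0,\pi)\,\Pf A(\pi,\pi)].
\end{equation}
The left side refers to a vortex anywhere in $\Omega$, possibly in an incommensurate and disordered PDW. The right side involves two finite matrices of a clean state without vortices. For $N=1$, part (c) is the familiar statement that a unit vortex binds an unpaired MZM exactly when ${\rm Ch}_1$ is odd.

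The criterion is also necessary for a protected zero mode. Suppose the kernel has even dimension. Pair its real basis vectors by a small term $i\epsilon\sum_m(\phi_{2m-1}\phi_{2m}^{T}-\phi_{2m}\phi_{2m-1}^{T})$, which makes $H$ invertible. It stays invertible when this term is truncated to a large box, so a change of the core removes all zero modes.

The proof uses two lemmas. They adapt standard tools, namely the localization argument for continuity of spectral gaps~\cite{AMS} and the stability of the mod-2 index~\cite{AtiyahSinger}. Below, $c$ denotes constants that depend only on $h$, and we write $\iota(H)=\dim\ker H\bmod 2$.

\medskip
{\bf Lemma 1.} {\it Let $\delta>0$ be small and $\ell=\delta^{-1/2}$. Consider the plane, or a cylinder of circumference $L\ge10\ell$ with either boundary condition. Suppose that the lattice gradient of $\theta$ differs from $Q$ by at most $\delta$ within distance $5\ell$ of the support of $\psi$. Then $\|H[\theta]\psi\|\ge(g(Q)-c\sqrt\delta)\|\psi\|$.}

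{\it Proof.}--Let $\chi$ be a product of two tent functions of half-width $\ell$, normalized by $\sum_{\bm z}\chi(\bm z)^2=1$. Put $\chi_{\bm z}(\bm r)=\chi(\bm r-\bm z)$, so that $\sum_{\bm z}\chi_{\bm z}^2=1$. We have $\sum_{\bm z}|\chi_{\bm z}(\bm r)-\chi_{\bm z}(\bm r')|^2\le c|\bm r-\bm r'|^2/\ell^2$. Since $H$ has finite range, the Cauchy-Schwarz inequality gives
\[
\sum_{\bm z}\|[H,\chi_{\bm z}]\psi\|^2\le (c/\ell)^2\|\psi\|^2 .
\]
Near the support of $\chi_{\bm z}\psi$ the texture is within $c\delta\ell$ of a uniform one, and a boundary sign can be gauged away. Hence $\|H\chi_{\bm z}\psi\|\ge(g-c\delta\ell)\|\chi_{\bm z}\psi\|$. Now use $\|H\psi\|^2=\sum_{\bm z}\|\chi_{\bm z}H\psi\|^2$ and the triangle inequality in the direct sum over $\bm z$. This yields $\|H\psi\|\ge(g-c\delta\ell-c/\ell)\|\psi\|$. $\square$

In particular, $|g(Q)-g(Q')|\le c|Q-Q'|^{1/2}$ for nearby points. This tells how close an approximant must be in order to lie in $\Omega$.

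\medskip
{\bf Lemma 2.} {\it Let $H_j$ be uniformly bounded BdG operators with a common finite range, whose matrix elements converge to those of $H$ on every finite set of sites. They act on the lattice of $H$ or, if that lattice is the plane, possibly on cylinders of diverging circumference. Suppose that there are a finite set $B$ and $\gamma>0$, independent of $j$, with}
\begin{equation}\label{bound}
\|H_j\psi\|\ge\gamma\|\psi\|\quad\text{whenever $\psi$ vanishes on $B$.}
\end{equation}
{\it Then the kernels are finite dimensional, and $\iota(H_j)=\iota(H)$ for large $j$. If an on-site operator $S=S^\dagger=S^{-1}$ anticommutes with all these operators, the same holds for the integer $I(H)={\rm Tr}_{\ker H}S$.}

{\it Proof.}--The bound passes to $H$. By Weyl's criterion it excludes zero from the essential spectra. Let $\phi_1,\dots,\phi_d$ be an orthonormal basis of $\ker H$. Truncate these vectors to boxes that grow slowly enough for the truncations to satisfy $\|H_j\phi_m^{(j)}\|\to0$. For any fixed $\epsilon>0$, the spectral subspace $V_j$ of $H_j$ for $[-\epsilon,\epsilon]$ then contains the $\phi_m^{(j)}$ up to a vanishing error. So $\dim V_j\ge d$ for large $j$.

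We claim that equality holds for some $\epsilon$ and all large $j$. Otherwise, along a subsequence, there are unit vectors $\psi_j$ orthogonal to all $\phi_m^{(j)}$ with $\|H_j\psi_j\|\to0$. A further subsequence converges at every site. Its limit is square summable, lies in $\ker H$ and is orthogonal to $\ker H$, so it vanishes. Thus $\psi_j\to0$ on $B$. Deleting the part of $\psi_j$ on $B$ now contradicts Eq.~\eqref{bound}.

Nonzero levels come in pairs $\pm E$, so $\iota(H_j)\equiv\dim V_j=d$. The operator $S$ exchanges the levels of each pair, so $I(H_j)={\rm Tr}_{V_j}S$. This integer converges to $I(H)$. $\square$

Consequently $\iota$ and $I$ are constant along any path on which the matrix elements vary continuously and Eq.~\eqref{bound} holds uniformly. For example, they do not change when finitely many bonds are cut. Likewise $M_{\rm P}$ and $M_{\rm A}$ do not depend on $\theta^0$, and are unchanged when the $Q_{i,x}$ vary continuously inside $\Omega$.

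\medskip
{\it Proof of Theorem 1.}--We proceed in five steps.

{\it Step 1: the index depends only on $n$ and $\Omega$.} The gradient of the texture~\eqref{vortex} tends to $Q$ at infinity. Lemma 1 and the condition on $W$ therefore give Eq.~\eqref{bound}, with $B$ a large disk. One disk serves for all $(uf,uW)$ with $0\le u\le1$, so we may set $f=W=0$. One disk then serves for all $\theta^0$ and all $Q$ in a compact subset of $\Omega$. By Lemma 2, $\iota(H)$ depends only on $n$ and $\Omega$. We call it $\nu(n)$.

{\it Step 2: a vortex on a cylinder.} We compare the plane with a cylinder, in the spirit of Ref.~\cite{ReadGreen}. Take a circumference $L$, a boundary condition $\eta\in\{{\rm P},{\rm A}\}$ imposed on the side opposite to the origin, and $Q_{i,y}=2\pi p_i/L$. Define $H_L=H[\theta]$ by
\begin{equation}
\theta_i=\bm Q_i\cdot\bm r+n_i\varphi_L,\qquad \varphi_L=\arg(e^{\zeta}-1),\qquad \zeta=\frac{2\pi}{L}\left[(x-\tfrac12)+i(y-\tfrac12)\right].
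\end{equation}
At distance $\rho$ from the core, $|\nabla\varphi_L|\le(2\pi/L)/|1-e^{-\zeta}|\le c(1/\rho+1/L)$. Also $\varphi_L\to\varphi$ at each site as $L\to\infty$. Consider any sequence with $L\to\infty$ along which $Q$ converges in $\Omega$. Lemma 1 gives Eq.~\eqref{bound} with a fixed disk, and Lemma 2 gives $\iota(H_L)=\nu(n)$ for large $L$.

Now fix $L$ and cut the cylinder between $x=0$ and $x=1$. On the two halves,
\[
\varphi_L=\pi+\arg(1-e^{\zeta})\quad(x\le0),\qquad \varphi_L={\rm Im}\,\zeta+\arg(1-e^{-\zeta})\quad(x\ge1).
\]
In each expression the last term is single valued and decays as $|x|\to\infty$. By Lemma 2 it can be scaled to zero. The left half becomes a uniform state with numerators $p$, and the right half a uniform state with numerators $p+n$. A complete uniform cylinder has no zero modes, so its two halves have the same $\iota$. Therefore
\begin{equation}\label{jump}
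M_\eta(L,p+n)-M_\eta(L,p)\equiv\nu(n)\pmod 2 .
\end{equation}
The sequence was arbitrary. Hence, for fixed $n$, Eq.~\eqref{jump} holds for all $Q$ in a compact subset of $\Omega$ once $L$ exceeds a threshold that depends on the subset. Applying it twice gives $\nu(n+n')\equiv\nu(n)+\nu(n')$. This proves Eq.~\eqref{index}.

{\it Step 3: dependence on the denominator.} Put $F_\eta(q,Q)=M_\eta(q,p)-\sum_i\nu_ip_i\bmod2$. Join two points $Q,Q'\in\Omega$ by a path, and fix a compact neighborhood of the path in $\Omega$. Suppose that the $y$ components of both points lie in $(2\pi/L)\mathbb Z$ and that $L$ is large. We can then follow the path inside this neighborhood by steps $p_i\to p_i\pm1$ and by continuous changes of the $Q_{i,x}$. By Eq.~\eqref{jump} and Lemma 2, neither move changes $F_\eta$. So $F_\eta(L,Q)=F_\eta(L,Q')$.

Next wrap a state of period $q$ on a cylinder of circumference $mq$. The half-cylinder splits into Bloch components with $e^{imK_y}=1$ for P and $e^{imK_y}=-1$ for A. The components $K_y$ and $-K_y$ are related by complex conjugation and have equally many zero modes. Only $K_y=0$ and $\pi$ therefore contribute to $\iota$, and we obtain
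\begin{align}
&M_\eta(mq,mp)=M_\eta(q,p)\quad\text{for odd }m,\label{odd}\\
&M_{\rm A}(2q,2p)=0,\qquad M_{\rm P}(2q,2p)\equiv M_{\rm P}(q,p)+M_{\rm A}(q,p).\label{double}
\end{align}
Write $q$ as $2^a$ times an odd number. Two denominators with the same $a$ have arbitrarily large common odd multiples. By Eq.~\eqref{odd} and the previous paragraph, $F_\eta$ thus depends only on $a$. Denote it by $F^{(a)}_\eta$. Every $a\ge0$ occurs, because $\Omega$ is open. Equation~\eqref{double} now reads
\[
F_{\rm A}^{(a+1)}=0,\qquad F_{\rm P}^{(a+1)}\equiv F_{\rm P}^{(a)}+F_{\rm A}^{(a)} .
\]
Set $s=F_{\rm A}^{(0)}$ and $C\equiv F_{\rm P}^{(0)}+F_{\rm A}^{(0)}$. Then $F_{\rm A}\equiv sq$ and $F_{\rm P}\equiv sq+C$ for all $q$, which is Eq.~\eqref{Dioph}.

{\it Step 4: gauge covariance.} On a cylinder of large circumference $L$, make the gauge transformation with $\alpha=2\pi y/L$. It exchanges P and A and shifts every $p_i$ by one, up to an error in $H$ of norm $O(1/L)$. This error is smaller than the gap and can be scaled to zero. So $M_{\rm P}(L,p)=M_{\rm A}(L,p+(1,\dots,1))$, and Eq.~\eqref{Dioph} gives (c).

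{\it Step 5: localization.} We use exponential weights~\cite{CombesThomas}. Equation~\eqref{bound} implies $\gamma\|\psi\|\le\|H\psi\|+(\gamma+\|H\|)\|\psi|_B\|$ for all $\psi$. Let $H\phi=0$, $v=\min(b|\bm r|,\Lambda)$ and $\psi=e^v\phi$. Then $\|H\psi\|=\|(H-e^vHe^{-v})\psi\|\le\frac\gamma2\|\psi\|$ for small $b>0$, uniformly in $\Lambda$. Thus $\|e^v\phi\|$ is bounded as $\Lambda\to\infty$. $\square$

\section{Applications to SO coupled Dirac and Weyl metals}

We now apply the theorem to the models of Refs.~\cite{ZhangLiu,Chan2017,ChanLiu}. We first relate the index to an observable, then evaluate it exactly, and finally treat three dimensions.

\subsection{Detecting the vortex index by minimal measurements}

In the basis $(c_\uparrow,c_\downarrow,c_\downarrow^\dagger,-c_\uparrow^\dagger)$, the paired Dirac metal of the optical Raman lattice has
\begin{equation}\label{Dirac}
H=\xi\sigma_z+2t_{\rm so}\sin k_x\,\sigma_x\tau_z-\mu\tau_z+\tau_x{\rm Re}\,\Delta-\tau_y{\rm Im}\,\Delta,\qquad
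\xi=m_z-2t_x\cos k_x-2t_y\cos k_y .
\end{equation}
The matrices $\sigma$ and $\tau$ act on spin and Nambu space, and $t_x,t_y,t_{\rm so}>0$. The on-site pairing may be any gauge-covariant Lipschitz function $\Delta(\theta_+,\theta_-)$. Hartree fields are included by letting $m_z$ and $\mu$ depend on $\theta_+-\theta_-$. We take $\bm Q_\pm=(0,\kappa_\pm)$.

For $K=0$ and $K=\pi$, define the spin polarization of the vortex-free ground state on the line $k_x=K$ by
\begin{equation}
P_K=\int_{-\pi}^{\pi}\frac{dk_y}{2\pi}\,[n_\uparrow(K,k_y)-n_\downarrow(K,k_y)],
\end{equation}
where $n_\sigma$ is the momentum distribution.

\medskip
{\bf Theorem 2.} {\it On each connected set of $(\kappa_+,\kappa_-)$ with $g>0$ there are integers $J$ and $s'$ such that}
\begin{equation}\label{pol}
P_0-P_\pi=s'+J\,\frac{\kappa_+-\kappa_-}{2\pi}.
\end{equation}
{\it The Chern number is even, and $\nu_+\equiv\nu_-\equiv J\pmod2$. Suppose in addition that $\mu=0$ and that $W$ anticommutes with $S=\sigma_y\tau_z$. Then}
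\begin{equation}\label{integer}
I(H)=\pm J(n_+-n_-),
\end{equation}
{\it with a sign that is the same for all parameters. The vortex then binds at least $|J(n_+-n_-)|$ MZMs.}

{\it Proof.}--At $k_x=K$ the SO term vanishes and $\sigma_z$ is conserved. The modes $(c_\uparrow,c_\downarrow^\dagger)$ form a gapped chain in the $y$ direction,
\[
\mathfrak h_K=\xi(K,k_y)-\mu\tau_z+\tau_x{\rm Re}\,\Delta-\tau_y{\rm Im}\,\Delta .
\]
On a ring of $L$ sites with $\kappa_\pm=2\pi p_\pm/L$, let $r_K$ be its number of negative levels. This number does not depend on the boundary twist, because the gap is open for every twist. The ground state fills these levels. It therefore has $N_\uparrow+(L-N_\downarrow)=r_K$ in the modes with $k_x=K$, so that $P_K=r_K/L-1$.

We use the gap-labelling theorem in the following form~\cite{TKNN,Bellissard,ProdanSB}. For a finite-range chain modulated by phases $\kappa_iy+\theta^0_i$, the number of states per site below a gap is an affine function of the $\kappa_i/2\pi$. Its coefficients are integers, and they are constant while the gap stays open for all offsets. The gauge transformation of Step 4 shows that $r_K$ is unchanged when $p_+$ and $p_-$ both increase by one. Hence
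\begin{equation}\label{label}
r_K=s_KL+J_K(p_+-p_-)
\end{equation}
with integers $s_K$ and $J_K$. This gives Eq.~\eqref{pol}, with $J=J_0-J_\pi$.

The sign of the Pfaffian is the fermion parity of the ground state~\cite{Kitaev2001}, which here is $(-1)^{N_\uparrow-N_\downarrow}=(-1)^{r_K-L}$. Equation~\eqref{Kitaev} thus gives $M_{\rm P}\equiv M_{\rm A}\equiv r_0+r_\pi$. Comparing Eqs.~\eqref{label} and \eqref{Dioph} under $p_\pm\to p_\pm+1$ yields $C=0$ and $\nu_\pm\equiv J$.

Now let $\mu=0$. Apply the on-site unitary that equals $1$ for $\sigma_z=1$ and $\tau_z$ for $\sigma_z=-1$. It sends $S$ to $\sigma_y$, and $H$ to
\begin{equation}\label{reduced}
\sigma_z\otimes\mathfrak h+2t_{\rm so}\sin k_x\,\sigma_x,\qquad \mathfrak h=\xi+\tau_x{\rm Re}\,\Delta-\tau_y{\rm Im}\,\Delta .
\end{equation}
On a uniform cylinder $\mathfrak h=\mathfrak h'-2t_x\cos k_x$, where $\mathfrak h'$ acts only around the cylinder. Each eigenvalue $e$ of $\mathfrak h'$ gives a chain $(e-2t_x\cos k_x)\sigma_z+2t_{\rm so}\sin k_x\,\sigma_x$. This is the 1D Raman chain of Ref.~\cite{LiuLiuCheng}. It has one end mode if $|e|<2t_x$, with a chirality that does not depend on $e$, and none if $|e|>2t_x$. There are $r_0-r_\pi$ eigenvalues of the first kind, so the right half-cylinder has $I=\pm(r_0-r_\pi)$. The left half has the opposite index.

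Steps 1 and 2 hold with $I$ in place of $\iota$, by the last part of Lemma 2. They show that $I(H)$ is the change of $\pm(r_0-r_\pi)$ under $p\to p+n$. With Eq.~\eqref{label}, this is Eq.~\eqref{integer}. $\square$

The polarizations $P_K$ are contained in a spin-resolved time-of-flight image. The slope of $P_0-P_\pi$ with respect to the PDW wave vector thus decides whether half-vortices bind unpaired MZMs, and no vortex has to be created. This extends the detection of Chern bands by spin polarization at symmetric momenta~\cite{LiuLawNgLee} to an invariant that the Chern number does not determine.

\subsection{Exact solution for the 2D Dirac metal}

Take $\mu=0$, a constant $m_z$, and the two-component PDW
\[
\Delta=\Delta_0(e^{i\theta_+}+e^{i\theta_-}),\qquad \kappa_\pm=\pm\kappa,\qquad\Delta_0>0 .
\]
We introduce the Harper operator
\begin{equation}
\mathsf H_\vartheta=2t_y\cos k_y+2\Delta_0\cos(\kappa y+\vartheta),
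\end{equation}
and denote the union of its spectra over $\vartheta$ by $\Sigma$. For $E\notin\Sigma$ its integrated density of states is $\mathcal N(E)=\text{integer}+\lambda(E)\kappa/2\pi$, which defines the gap label $\lambda(E)$. For rational $\kappa/2\pi$ the label is fixed by continuity in $\kappa$. Above and below the spectrum, $\lambda=0$.

\medskip
{\bf Theorem 3.} {\it Let $E_0=m_z-2t_x$ and $E_\pi=m_z+2t_x$. The superfluid is gapped if and only if neither $E_0$ nor $E_\pi$ lies in $\Sigma$. In that case}
\begin{equation}\label{J}
J=\lambda(E_\pi)-\lambda(E_0).
\end{equation}

{\it Proof.}--After a global gauge transformation, $\Delta=2\Delta_0\cos(\kappa y+\vartheta)$ is real. In the two sectors $\tau_x=\pm1$, the operator $\mathfrak h$ of Eq.~\eqref{reduced} equals $E(k_x)-\mathsf H_{\vartheta+\pi}$ and $E(k_x)-\mathsf H_\vartheta$, where $E(k_x)=m_z-2t_x\cos k_x$. The square of the Hamiltonian~\eqref{reduced} is $\mathfrak h^2+4t_{\rm so}^2\sin^2k_x$. Therefore
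\begin{equation}
g^2=\min_{k_x}\left[{\rm dist}(E(k_x),\Sigma)^2+4t_{\rm so}^2\sin^2k_x\right],
\end{equation}
which proves the first statement. Negative levels of $\mathfrak h_K$ correspond to Harper levels above $E_K$, so $P_K=1-2\mathcal N(E_K)$. Since $\kappa_+-\kappa_-=2\kappa$, comparison with Eq.~\eqref{pol} gives Eq.~\eqref{J}. $\square$

In all these states the Chern number is zero, because $S$ anticommutes with $H$. A chemical potential with $|\mu|<g$ is an admissible perturbation $W$. It changes neither the Chern number nor the parity of the number of MZMs.

{\it Arbitrarily many MZMs.}--Choose $t_x>t_y+\Delta_0$. Then $\lambda(E_\pi)=0$ whenever $E_0$ lies in an inner gap of $\Sigma$, and the phase diagram in the $(\kappa,m_z)$ plane contains the whole Hofstadter butterfly. Let $\kappa/2\pi$ be a reduced fraction with odd denominator $q$. All $q-1$ gaps are open~\cite{vanMouche,CEY}, and their labels are the nonzero integers with $|\lambda|<q/2$~\cite{TKNN}. By Eq.~\eqref{integer}, a single half-vortex can therefore have any prescribed index, at any $\Delta_0>0$.

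For irrational $\kappa/2\pi$ and $\Delta_0\neq t_y$, all gaps are again open~\cite{AYZ}. The values $\lambda\kappa/2\pi\bmod1$ are dense for odd $\lambda$ and also for even $\lambda$. As $m_z$ is swept, one thus meets infinitely many gapped intervals with unpaired MZMs, interlaced with infinitely many without them.

{\it Comparison with the Fermi-surface rule.}--Set $t_y=1$ and $\kappa=4\pi/3$, as in Ref.~\cite{Chan2017}. The Bloch determinant of the three-site cell is~\cite{Chambers}
\[
\det(E-\mathsf H_\vartheta)=E^3-3(1+\Delta_0^2)E-2\cos K_y-2\Delta_0^3\cos3\vartheta .
\]
Hence $\Sigma$ is the set where $|E^3-3(1+\Delta_0^2)E|\le2(1+\Delta_0^3)$. The cubics factorize and give
\begin{equation}
\Sigma=[-e_+,-1-\Delta_0]\cup[-e_-,e_-]\cup[1+\Delta_0,e_+],\qquad
e_\pm=\tfrac12\Big[\sqrt{9-6\Delta_0+9\Delta_0^2}\pm(1+\Delta_0)\Big].
\end{equation}
The lower gap has $\lambda=-1$ and the upper gap has $\lambda=+1$. The energy $-1$ lies in the lower gap exactly when $0<\Delta_0<3/2$. We consider three cases.

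(i) Take $t_x=m_z=1$, the values used in Ref.~\cite{Chan2017}. Then $E_0=-1$ and $E_\pi=3$, and the normal state has two Dirac cones at $(0,\pm2\pi/3)$. The condition $e_+<3$ is $2\Delta_0^2+\Delta_0<4$. So $J=1$ for
\[
0<\Delta_0<(\sqrt{33}-1)/4,
\]
and the gap closes at the upper end. This recovers Eq.~\eqref{FS}, and locates exactly the end of the weak-pairing phase at $\mu=0$.

(ii) Take $t_x=4/5$ and $m_z=3/5$, so that $E_0=-1$ and $E_\pi=11/5$. The normal state again has two Dirac cones at the same momenta, and Eq.~\eqref{FS} again predicts an unpaired MZM at small doping. For $6/5<\Delta_0<3/2$, however, $E_\pi$ lies in the upper gap. The superfluid is gapped with $J=2$, so a half-vortex binds {\it no} unpaired MZM.

(iii) Take $t_x=1$, $m_z=21/5$ and $\Delta_0=3/2$. The normal state is a band insulator, because $\xi\ge1/5$, and the sum in Eq.~\eqref{FS} is empty. Here $e_-=1$ and $e_+=7/2$. Thus $E_0=11/5$ lies in the upper gap and $E_\pi=31/5$ lies above $\Sigma$. We find $J=-1$, so a half-vortex {\it does} bind an unpaired MZM.

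By Lemma 1, each conclusion holds on an open interval of $\kappa$, including incommensurate values. Cases (ii) and (iii) do not contradict the derivation of Eq.~\eqref{FS}, since their gap closes when the pairing is scaled down. They show that the normal state and the symmetry of the pairing do not determine the index.

\subsection{Chiral Majorana modes in the 3D Weyl metal}

Consider the inversion-symmetric Weyl metal of Refs.~\cite{ZhangLiu,ChanLiu} at $\mu=0$, with normal Hamiltonian
\[
[m_z-2t_0(\cos k_x+\cos k_y)-2t_z\cos k_z]\sigma_z+2t_{\rm so}(\sin k_x\,\sigma_x+\sin k_y\,\sigma_y).
\]
Let the PDW of Sec.~III\,B be modulated along $z$, and let a straight vortex line run along $y$. Then $k_y$ is conserved, and
\[
H(k_y)=H_{\rm 2D}(k_y)+2t_{\rm so}\sin k_y\,S .
\]
Here $H_{\rm 2D}(k_y)$ is the vortex Hamiltonian~\eqref{Dirac} in the $x$-$z$ plane. It has hoppings $t_0$ and $t_z$ and Zeeman field $m_z-2t_0\cos k_y$.

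Assume that $m_z$ and $m_z\pm4t_0$ lie outside $\Sigma$, now defined with $t_z$ in place of $t_y$. Since $S$ anticommutes with $H_{\rm 2D}$, we have $H(k_y)^2=H_{\rm 2D}(k_y)^2+4t_{\rm so}^2\sin^2k_y$. The bulk is therefore gapped, and zero energy is crossed only at $k_y=0$ and $\pi$. At these momenta $\partial_{k_y}H_{\rm 2D}=0$. The velocities of the crossing branches are thus the eigenvalues of $2t_{\rm so}S$ on the kernel at $k_y=0$, and of $-2t_{\rm so}S$ on the kernel at $k_y=\pi$. The net number of chiral Majorana modes is $I(H_{\rm 2D}(0))-I(H_{\rm 2D}(\pi))$. By Eqs.~\eqref{integer} and \eqref{J}, it equals
\begin{equation}
N_{\rm chiral}=\pm\big[\lambda(m_z-4t_0)-2\lambda(m_z)+\lambda(m_z+4t_0)\big](n_+-n_-).
\end{equation}
For one pair of Weyl nodes with weak intranode pairing, only one label is nonzero, and it equals $\pm1$. We then obtain one chiral mode per unit winding, as in Ref.~\cite{ChanLiu}. In the other gaps of the butterfly the number per unit winding can be any integer.

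\section{Discussion and Outlook}

We have proved that the Majorana parity of a vortex in a gapped 2D PDW is fixed by a mod-2 Diophantine equation for vortex-free states. The result needs no weak pairing, Fermi surface or Brillouin zone, and it does not depend on the structure of the core. For the Dirac metal of the optical Raman lattice, the index is the parity of a quantized slope of the spin polarization. At zero chemical potential it is given exactly by Harper gap labels.

All statements concern quadratic Hamiltonians. Theorems 1 and 2 allow arbitrary harmonics and Hartree fields, and so apply to gapped self-consistent states of the form~\eqref{model}. In Theorem 3 the pairing field is prescribed, and we have not shown that the strong-pairing examples minimize the energy of the attractive Hubbard model. An important next question is which gaps of the butterfly a self-consistent PDW selects, and whether the higher ones can be reached by imposing the wave vector externally. Another is the role of interactions beyond mean-field theory. The numbers $M_{\rm P}$ and $M_{\rm A}$ are ratios of ground-state fermion parities, and keep their meaning for interacting fermions. This suggests that Eq.~\eqref{Dioph} remains true for them, but we have not proved it.

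\end{document}
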